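# Global existence for 2D fully nonlinear null wave equations without the ghost weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Lei and Masmoudi proved global existence for two-dimensional fully nonlinear wave equations with the null condition and small data that need not have compact support. We give a short proof that uses no ghost weight, no space-time estimate and no decomposition into regions. We replace the multiplier $\partial_t$ by an explicit rational function of the Hessian, chosen so that the error in the energy identity vanishes on plane waves. A single Gronwall inequality with integrable coefficient then closes the argument. The proof also shows that the top-order energy stays bounded and that the smallness threshold does not depend on the top-order norm of the data.

## 1. Introduction

### The theorem

Write $\partial=(\partial_0,\partial_1,\partial_2)=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$, $r=|x|$ and $\langle t\rangle=(1+t^2)^{1/2}$. Repeated indices are summed. We consider, on $[0,\infty)\times\mathbb R^2$,

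$$
\Box u=N_{\alpha\beta\mu\nu}\,\partial_\alpha\partial_\beta u\,\partial_\mu\partial_\nu u,\qquad (u,u_t)|_{t=0}=(\varphi,\psi). \tag{1}
$$

The constants $N_{\alpha\beta\mu\nu}$ satisfy the null condition

$$
N_{\alpha\beta\mu\nu}\,\xi_\alpha\xi_\beta\xi_\mu\xi_\nu=0\quad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2. \tag{2}
$$

Let $\Omega=x_1\partial_2-x_2\partial_1$, $L_i=t\partial_i+x_i\partial_t$ and $S=t\partial_t+r\partial_r$. As in [CLM], put $\Gamma=(\partial,\Omega,L_1,L_2,S-2)$, $\Lambda=(\nabla,r\partial_r,\Omega)$, and

$$
E_j(t)=\frac12\sum_{|a|\le j-1}\|\partial\Gamma^a u(t)\|_{L^2}^2,\qquad
D_j=\sum_{|a|\le j-1}\big(\|\nabla\Lambda^a\varphi\|_{L^2}+\|\Lambda^a\psi\|_{L^2}\big).
$$

The space $H^j_\Lambda$ consists of the pairs $(\varphi,\psi)$ with $D_j<\infty$ and $\Lambda^a\varphi\in L^2$ for $|a|\le j-1$. Its norm is $D_j$.

**Theorem A** (Cai–Lei–Masmoudi [CLM, Theorem 1.1]). *Assume (2). Let $k\ge8$, $M>0$ and $0<\gamma<1/8$. There is $\epsilon_0\in(0,e^{-M})$, depending on $M,k,\gamma$, with the following property. If $(\varphi,\psi)\in H^k_\Lambda$, $D_k<M$ and $D_{k-1}<\epsilon\le\epsilon_0$, then (1) has a unique global solution, and for some $C_0>1$,*

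$$E_k(t)\le C_0M^2\langle t\rangle^\gamma,\qquad E_{k-1}(t)\le C_0\epsilon^2e^{C_0M}\qquad(t\ge0).$$

We prove the following stronger statement.

**Theorem B.** *Assume (2) and let $k\ge8$. There are $\epsilon_*>0$ and $C>1$, depending only on $k$ and $N$, with the following property. If $(\varphi,\psi)\in H^k_\Lambda$ and $D_{k-1}<\epsilon_*$, then (1) has a global classical solution with $\partial\Gamma^au\in C([0,\infty);L^2)$ for $|a|\le k-1$, and*

$$E_k(t)\le CD_k^2,\qquad E_{k-1}(t)\le CD_{k-1}^2\qquad(t\ge0).$$

*It is the only solution with $\partial u,\partial^2u,\partial^3u\in C([0,\infty);H^2)$.*

Theorem A follows by taking $\epsilon_0=\min(\epsilon_*,\tfrac12e^{-M})$ and $C_0=C$.

### Previous work

The null condition is due to Klainerman [K2] and Christodoulou [C]. In two dimensions, Alinhac [A] proved global existence for quasilinear null equations with small compactly supported data. He introduced the ghost weight for this purpose.

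For the quasilinear equation $\Box u=g^{\alpha\beta\gamma}\partial_\gamma u\,\partial_\alpha\partial_\beta u$, Hou and Yin [HY] removed the support assumption using weighted $L^\infty$–$L^\infty$ estimates. For compactly supported data, its top-order energy was shown to be bounded in two ways. Dong, LeFloch and Lei [DLL] used hyperboloids and conformal energies. Li [L] used the ghost weight, a normal form and frequency-localized energies. We do not treat this quasilinear equation.

For (1), the simplest earlier proof that I know is the one in [CLM]. It uses:

- the ghost weight $e^{\arctan(r-t)}$ and the space-time integral of good derivatives that it controls;
- an index-by-index analysis of the top-order terms;
- separate estimates for $r\le\langle t\rangle/2$ and $r\ge\langle t\rangle/2$, with decay in $\langle t-r\rangle$;
- two different, coupled energy inequalities, the upper one having the non-integrable rate $\langle t\rangle^{-1}$.

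A bounded top-order energy is obtained in [CLM, §6] for the single equation $\Box u=u_{tt}^2-|\nabla u_t|^2$.

### What is new

Our proof uses none of these four ingredients. We multiply the linearized equation for $w$ by $X(\partial^2u)\cdot\partial w$ instead of $\partial_tw$. The error in the energy identity is then a pointwise function of $\partial^2u$, $\partial^3u$ and $\partial w$. Section 2 gives an explicit $X$ for which this function is exactly zero when $u$ is a plane wave.

At each point, $\partial^2u$ and $\partial^3u$ agree with the derivatives of a plane wave up to $O(t^{-3/2})$. So the error is $O(t^{-3/2})|\partial w|^2$ for every $w$, and it is integrable even at top order.

Sections 2 and 3 contain the whole a priori estimate. Section 4 supplies the routine steps that [CLM] leaves to the reader: initial energy, continuation, approximation and uniqueness. No lemma of [CLM] is used.

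To my knowledge, the multiplier is new, and so is Theorem B for general $N$. Steps 1 and 2 of Section 3 are classical vector field calculus [K1, K2, H], reproved here. The general idea of correcting an energy by solution-dependent terms is well known; see for example [HITW]. Other identities among two-dimensional null forms are used for exterior problems in [HYY].

### Notation and quoted results

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $k$ and $N$. A dot denotes the Euclidean product, and $e_0=(1,0,0)$. Put $m(p,q)=p_0q_0-p_1q_1-p_2q_2$, and call $\xi$ *null* if $m(\xi,\xi)=0$.

Let $\mathcal S$ be the space of symmetric $3\times3$ matrices. A *null form* is a bilinear form $Q$ on $\mathcal S$ with $Q(\xi\otimes\xi,\xi\otimes\xi)=0$ for all null $\xi$. Thus (1) reads $\Box u=N(\partial^2u,\partial^2u)$ with $N$ a null form. Replacing $N$ by its symmetric part does not change the equation, so we assume $N(U,W)=N(W,U)$.

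The letter $Z$ denotes any of $\partial_\alpha,\Omega,L_i,S$, and $Z^I$ is a product of $|I|$ of them. We use the pointwise quantity

$$|v|_n=\sum_{|I|\le n}|\partial Z^Iv|.$$

The fields $Z$ span a Lie algebra, and $[Z,\partial_\alpha]$ is a constant combination of the $\partial_\beta$. Hence $|v|_n\simeq\sum_{|I|\le n}|Z^I\partial v|$ and $E_j\simeq\int|u|_{j-1}^2\,dx$.

Apart from textbook linear facts, we quote two results. Both are also used in [CLM].

**(KS) The Klainerman–Sobolev inequality** [K1]. For smooth $h$ with compact support in $x$,

$$\|h(t)\|_{L^\infty}\lesssim\langle t\rangle^{-1/2}\sum_{|I|\le2}\|Z^Ih(t)\|_{L^2}.$$

**(LE) Local existence** ([H, §6.4], with the usual reduction to a quasilinear system by differentiation). Near $\partial^2u=0$, the implicit function theorem rewrites (1) as $u_{tt}=F(\nabla\partial u)$, with $F$ smooth and $F(0)=0$. There is $\rho>0$ with the following two properties.

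- For $\varphi,\psi\in C_c^\infty$ with $|\nabla^2\varphi|+|\nabla\psi|\le\rho$, this equation has a smooth solution on some strip $[0,T)\times\mathbb R^2$, with bounded support in $x$.
- The solution extends past $T<\infty$ if $|\partial^2u|\le\rho$ and $\partial u,\partial^3u$ are bounded on the strip.

## 2. The multiplier

This section is pure algebra. The first lemma uses the fact that the null directions in $\mathbb R^{1+2}$ form a conic.

**Lemma 1.** *There are a $3\times3$ matrix $A$ and a linear function $b$ on $\mathcal S$ such that, for all null $\xi$ and all $p\in\mathbb R^3$,*

$$
N(\xi\otimes\xi,p\otimes p)=m(\xi,p)\,(A\xi\cdot p)+b(\xi\otimes\xi)\,m(p,p). \tag{3}
$$

*Proof.* Let $\zeta_s=(1+s^2,1-s^2,2s)$. The multiples of these vectors are dense in the null cone, and $m(\zeta_s,\zeta_\sigma)=2(s-\sigma)^2$.

The polynomial $N(\zeta_s\otimes\zeta_s,\zeta_\sigma\otimes\zeta_\sigma)$ is symmetric in $(s,\sigma)$ and vanishes for $s=\sigma$. Its quotient by $s-\sigma$ is antisymmetric, so it also vanishes for $s=\sigma$. The polynomial therefore equals $2(s-\sigma)^2a(s,\sigma)$, where $a$ has degree at most two in each variable. The components of $\zeta_s$ form a basis of the polynomials of degree at most two. Hence $a(s,\sigma)=A\zeta_s\cdot\zeta_\sigma$ for some matrix $A$.

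It follows that, for null $\xi$, the quadratic form

$$q(p)=N(\xi\otimes\xi,p\otimes p)-m(\xi,p)(A\xi\cdot p)$$

vanishes on the null cone. Evaluating at $(1,\pm\omega)$ with $|\omega|=1$ gives $q_{0i}=0$ and $q_{ij}=-q_{00}\delta_{ij}$, that is, $q(p)=q(e_0)\,m(p,p)$. This is (3) with $b(U)=N(U,e_0\otimes e_0)-(AU)_{00}$. ∎

For $U\in\mathcal S$, define $G=G(U)\in\mathcal S$ by

$$p\cdot Gp=m(p,p)-2N(U,p\otimes p).$$

This is the symbol of the linearization of (1) at the Hessian $U$. For $U$ in a small fixed closed ball about $0$, put

$$
\lambda=1-2b(U),\qquad \kappa=\lambda-\operatorname{tr}(AU),\qquad
X(U)=\frac1\kappa\Big(e_0-\frac1\lambda AUe_0\Big). \tag{4}
$$

The usual energy current of $G$ with multiplier $X$ is

$$J(U,p)=(X\cdot p)\,Gp-\tfrac12(p\cdot Gp)\,X\ \in\mathbb R^3.$$

It is smooth in $U$ and quadratic in $p$. Since $J^0(0,p)=\frac12|p|^2$, we may choose the ball so that on it

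$$J^0(U,p)\simeq|p|^2. \tag{5}$$

**Lemma 2.** *If $\xi$ is null, $\xi_0=1$ and $s$ is small, then*

$$\xi\cdot J(s\,\xi\otimes\xi,\,p)=p_0\,m(\xi,p)-\tfrac12m(p,p).$$

*In particular, the left side does not depend on $s$.*

*Proof.* Let $U=s\,\xi\otimes\xi$ and $v=sA\xi$. Then $AUe_0=v$ and $\kappa=\lambda-v\cdot\xi$, so

$$X\cdot p=\frac1\kappa\Big(p_0-\frac{v\cdot p}\lambda\Big),\qquad X\cdot\xi=\frac1\lambda.$$

By (3), and then by polarization with $m(\xi,\xi)=0$,

$$p\cdot Gp=\lambda\,m(p,p)-2m(\xi,p)\,v\cdot p,\qquad \xi\cdot Gp=\kappa\,m(\xi,p).$$

Therefore

$$\xi\cdot J=\Big(p_0-\frac{v\cdot p}\lambda\Big)m(\xi,p)-\frac12m(p,p)+\frac{v\cdot p}\lambda\,m(\xi,p),$$

and the terms containing $v$ cancel. ∎

*Examples.* For $\Box u=u_{tt}^2-|\nabla u_t|^2$ we have $A=e_0\otimes e_0$ and $b=0$, so $X\equiv e_0$. This explains why the plain energy suffices in [CLM, §6]. For $\Box u=2\det\nabla^2u$ we have $A=\mathrm{Id}$ and $b(U)=-U_{00}$, and $X$ has nonzero spatial components.

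## 3. The energy estimate

**Proposition 3.** *Let $k\ge8$. There are $\delta>0$ and $C_1\ge1$ with the following property. Let $u$ be a smooth solution of (1) on $[0,T)\times\mathbb R^2$, with bounded support in $x$ and with $E_{k-1}\le\delta^2$ on $[0,T)$. Then*

$$E_j(t)\le C_1E_j(0)\qquad\text{for }j\in\{k-1,k\}\text{ and }0\le t<T.$$

*Proof.* By (KS),

$$|u|_{k-4}\lesssim\delta\langle t\rangle^{-1/2}. \tag{6}$$

In particular, $\partial^2u$ and $\partial^3u$ are $O(\delta)$. Let $P$ be the linearized operator,

$$Pw=G^{\alpha\beta}(\partial^2u)\,\partial_\alpha\partial_\beta w=\Box w-2N(\partial^2u,\partial^2w).$$

**Step 1: comparison with a plane wave.** At a point with $x\ne0$, let $\omega=x/r$ and $\xi=(1,-\omega)$, a null vector. We will never differentiate $\xi$. Since $tS-x_lL_l=(t^2-r^2)\partial_t$, we have

$$t(\partial_i+\omega_i\partial_t)=L_i+\omega_i\,\frac{tS-x_lL_l}{t+r}.$$

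Hence $|\partial h-\xi\,\partial_th|\lesssim\langle t\rangle^{-1}\sum_Z|Zh|$ for every smooth $h$; for $t\le1$ this is trivial. Applying it to one derivative at a time gives, for every smooth $v$,

$$
|\partial^2v-v_{tt}\,\xi^{\otimes2}|\lesssim\langle t\rangle^{-1}|v|_1,\qquad
|\partial^3v-v_{ttt}\,\xi^{\otimes3}|\lesssim\langle t\rangle^{-1}|v|_2. \tag{7}
$$

Consequently, every null form $Q$ satisfies

$$|Q(\partial^2v,\partial^2w)|\le C_Q\langle t\rangle^{-1}|v|_1|w|_1. \tag{8}$$

**Step 2: commutation.** For each $Z$ there is a constant matrix $K$ with $\partial Zv=Z\partial v+K\partial v$. The map $e^{sK}$ is the identity, a rotation, a boost or a dilation, so it preserves the null cone. Hence, if $Q$ is a null form, so is

$$Q'(U,W)=\frac{d}{ds}\Big|_{s=0}Q\big(e^{sK}Ue^{sK^T},\,e^{sK}We^{sK^T}\big).$$

Since $\partial^2Zv=Z\partial^2v+K(\partial^2v)+(\partial^2v)K^T$, the product rule gives

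$$Z\,Q(\partial^2v,\partial^2w)=Q(\partial^2Zv,\partial^2w)+Q(\partial^2v,\partial^2Zw)-Q'(\partial^2v,\partial^2w).$$

Also $\Box Z=Z\Box$, except that $\Box S=(S+2)\Box$. By induction, $\Box Z^Iu$ is a sum of terms

$$Q(\partial^2Z^{I'}u,\partial^2Z^{I''}u),\qquad Q\text{ a null form},\quad|I'|+|I''|\le|I|.$$

For $|I|\ge1$, the terms with $|I'|=|I|$ or $|I''|=|I|$ add up to $2N(\partial^2u,\partial^2Z^Iu)$. So $PZ^Iu$ is the sum of the terms with $|I'|,|I''|<|I|$. For $|I|=0$ we have $Pu=-N(\partial^2u,\partial^2u)$.

Now let $|I|\le j-1$ with $j\in\{k-1,k\}$. Since $k\ge8$, the smaller of $|I'|,|I''|$ is at most $\lfloor(k-1)/2\rfloor\le k-5$. Thus (8) and (6) give

$$|PZ^Iu|\lesssim\langle t\rangle^{-1}|u|_{k-4}\,|u|_{j-1}\lesssim\delta\langle t\rangle^{-3/2}|u|_{j-1}. \tag{9}$$

**Step 3: the energy identity.** For every smooth $w$, the chain rule gives

$$
\partial_\alpha\big[J^\alpha(\partial^2u,\partial w)\big]=(X\cdot\partial w)\,Pw+R(\partial^2u,\partial^3u,\partial w). \tag{10}
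$$

The first term collects the derivatives that fall on $\partial w$; the two terms $\pm X^\gamma G^{\alpha\beta}\partial_\alpha\partial_\gamma w\,\partial_\beta w$ cancel. The second term collects the derivatives that fall on $\partial^2u$. Explicitly, viewing $\partial^3u$ as the triple of matrices $W_\alpha=\partial_\alpha\partial^2u$,

$$R(U,W,p)=\sum_\alpha D_UJ^\alpha(U,p)[W_\alpha].$$

This function is smooth in $U$, linear in $W$ and quadratic in $p$. By Lemma 2 it vanishes on plane waves:

$$R(s\,\xi^{\otimes2},\,s'\xi^{\otimes3},\,p)=s'\,\frac{d}{ds}\big[\xi\cdot J(s\,\xi^{\otimes2},p)\big]=0.$$

Take $s=u_{tt}$, $s'=u_{ttt}$ and $p=\partial w$, and subtract this zero from the last term of (10). The mean value theorem, (7) and (6) give

$$
\begin{aligned}
|R(\partial^2u,\partial^3u,\partial w)|
&\lesssim\big(|\partial^3u-u_{ttt}\xi^{\otimes3}|+|\partial^3u|\,|\partial^2u-u_{tt}\xi^{\otimes2}|\big)|\partial w|^2\\
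&\lesssim\delta\langle t\rangle^{-3/2}|\partial w|^2.
\end{aligned} \tag{11}
$$

**Step 4: Gronwall's inequality.** Let

$$\mathcal E_j(t)=\sum_{|I|\le j-1}\int_{\mathbb R^2}J^0(\partial^2u,\partial Z^Iu)\,dx.$$

By (5), $\mathcal E_j\simeq E_j$. Integrate (10) in $x$ with $w=Z^Iu$, and use (9) and (11). This gives

$$\mathcal E_j'(t)\lesssim\delta\langle t\rangle^{-3/2}\,\mathcal E_j(t).$$

Since $\langle t\rangle^{-3/2}$ is integrable, the proposition follows. ∎

## 4. Proof of Theorem B

The remaining steps are routine and make no further use of the null condition. We first take $\varphi,\psi\in C_c^\infty$ with $D_{k-1}<\epsilon_*$. For small $\epsilon_*$, Sobolev's inequality and (LE) give a local solution $u$.

**The initial energy.** We claim that

$$E_j(0)\le C_2D_j^2\qquad(j=k-1,\,k), \tag{12}$$

with $C_2$ depending only on $k$ and $N$. Put $f=\partial u$ and

$$d_n(x)=\sum_{l\le n}\langle x\rangle^l|\nabla^lf(0,x)|.$$

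The identity $r^2\nabla=x\,r\partial_r+x^\perp\Omega$, where $x^\perp=(-x_2,x_1)$, gives $\langle x\rangle|\nabla h|\lesssim|\Lambda h|$. Iterating this and commuting $\nabla$ with $\Lambda$, we get $\|d_n\|_{L^2}\lesssim D_{n+1}$. By Sobolev's inequality,

$$\|d_{k-4}\|_{L^\infty}\lesssim\|d_{k-2}\|_{L^2}\lesssim\epsilon_*.$$

The equation has the form $\partial_tf=\Phi(\nabla f)$, with $\Phi$ smooth and $\Phi(0)=0$. By induction, each space-time derivative of $f$ of order $l\ge1$ is a sum of terms

$$c(\nabla f)\,\nabla^{l_1}f\cdots\nabla^{l_q}f,\qquad 1\le l_1\le\dots\le l_q,\quad\sum_i(l_i-1)=l-1,$$

with $q\ge1$ and $c$ smooth. Here $l_q\le l\le\sum_il_i$. If $l\le k-1$, then $l_i\le k/2\le k-4$ for $i<q$. We distribute the weight $\langle x\rangle^l$ among the factors and bound all but the last by $\|d_{k-4}\|_{L^\infty}$. This gives $\langle x\rangle^l|\partial^lf(0,x)|\lesssim d_l(x)$.

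The fields $Z$ have affine coefficients, so at $t=0$

$$|u|_{j-1}\lesssim\sum_{l\le j-1}\langle x\rangle^l|\partial^lf|\lesssim d_{j-1}.$$

This proves (12).

**Global existence for $C_c^\infty$ data.** Decrease $\delta$ so that (6) implies $|\partial^2u|\le\rho$. Choose $\epsilon_*$ so that also $C_1C_2\epsilon_*^2\le\delta^2/2$. As long as $E_{k-1}\le\delta^2$, Proposition 3 and (12) give

$$E_j(t)\le C_1C_2D_j^2\qquad(j=k-1,\,k), \tag{13}$$

and hence $E_{k-1}\le\delta^2/2$. By continuity, (13) and (6) hold on the whole interval of existence. By (6) and (LE), this interval is $[0,\infty)$. No constant depends on the support of the data.

**General data.** Let $(\varphi,\psi)\in H^k_\Lambda$ with $D_{k-1}<\epsilon_*$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$. The $\Lambda$-derivatives of $\chi(x/n)$ of each positive order are bounded uniformly in $n$ and supported in $|x|\gtrsim n$. So cutting off and then mollifying gives $C_c^\infty$ data that converge to $(\varphi,\psi)$ in the norm of $H^k_\Lambda$ and locally uniformly.

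Let $u_n$ be the corresponding global solutions. By (6), their derivatives of orders $1$ to $5$ are uniformly bounded. By the Arzelà–Ascoli theorem, a subsequence converges in $C^4_{\rm loc}$ to a solution $u$ of (1). By weak-$*$ compactness, $u$ satisfies (13) for almost every $t$. Using also (9), each $w=Z^Iu$ with $|I|\le k-1$ satisfies $\partial w,\,Pw\in L^\infty_tL^2_x$.

It remains to check continuity in time. The operator $\tilde P=P/G^{00}$ has Lipschitz coefficients close to those of $\Box$. The ordinary energy inequality, averaged over the starting time, gives

$$\sup_{0\le t\le T}\|\partial h(t)\|_{L^2}\le C_T\big(\|\partial h\|_{L^2((0,T)\times\mathbb R^2)}+\|\tilde Ph\|_{L^2((0,T)\times\mathbb R^2)}\big).$$

Let $w_\eta$ be the mollification of $w$ in $x$. By Friedrichs' commutator lemma, $\partial w_\eta\to\partial w$ and $\tilde Pw_\eta\to\tilde Pw$ in $L^2((0,T)\times\mathbb R^2)$. So $\partial w_\eta$ is Cauchy in $C([0,T];L^2)$. Thus $\partial w\in C([0,\infty);L^2)$, and (13) holds for every $t$.

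**Uniqueness.** Let $\tilde u$ be another solution in the stated class, with the same Cauchy data as $u$ at some time $t_0$. Put $w=u-\tilde u$ and $\bar U=\frac12(\partial^2u+\partial^2\tilde u)$. Subtracting the equations gives

$$G^{\alpha\beta}(\bar U)\,\partial_\alpha\partial_\beta w=0.$$

At $t=t_0$ this reads $G^{00}(\bar U)\,w_{tt}=0$. Where $w_{tt}=0$, the matrix $\bar U=\partial^2u$ is small, so $G^{00}(\bar U)\ne0$. Hence, at time $t_0$, the closed set $\{w_{tt}=0\}$ equals the open set $\{G^{00}(\bar U)\neq0\}$. This set contains all large $x$, because $\bar U\to0$ at infinity. It is therefore all of $\mathbb R^2$.

So $\bar U$ is uniformly small at time $t_0$, and by continuity for a short time afterwards. It is also Lipschitz, and the ordinary energy inequality gives $w=0$ for a short time. The set of $T$ such that the Cauchy data of $u$ and $\tilde u$ agree on $[0,T]$ is thus nonempty, open and closed in $[0,\infty)$. Hence $u=\tilde u$. This proves Theorem B, and with it Theorem A. ∎

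## References

[A] S. Alinhac, *The null condition for quasilinear wave equations in two space dimensions I*, Invent. Math. 145 (2001), 597–618.

[C] D. Christodoulou, *Global solutions of nonlinear hyperbolic equations for small initial data*, Comm. Pure Appl. Math. 39 (1986), 267–282.

[CLM] Y. Cai, Z. Lei and N. Masmoudi, *Global well-posedness for 2D nonlinear wave equations without compact support*, J. Math. Pures Appl. 114 (2018); arXiv:1712.02130.

[DLL] S. Dong, P. G. LeFloch and Z. Lei, *The top-order energy of quasilinear wave equations in two space dimensions is uniformly bounded*, arXiv:2103.07867.

[H] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Mathématiques & Applications 26, Springer, 1997.

[HITW] J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015).

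[HY] F. Hou and H. Yin, *Global small data smooth solutions of 2-D null-form wave equations with non-compactly supported initial data*, J. Differential Equations 268 (2020).

[HYY] F. Hou, H. Yin and M. Yuan, *Global smooth solutions of 2-D quadratic quasilinear wave equations with null conditions in exterior domains*, arXiv:2411.06984. See also part II, arXiv:2508.03348.

[K1] S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985), 321–332.

[K2] S. Klainerman, *The null condition and global existence to nonlinear wave equations*, Lectures in Appl. Math. 23 (1986), 293–326.

[L] D. Li, *Uniform estimates for 2D quasilinear wave*, arXiv:2106.06419.
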